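\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\Z{{\mathbb Z}}
\def\et{\tilde{e}}
\def\ft{\tilde{f}}
\def\D{{\mathcal D}}
\def\sh#1{\langle #1\rangle}

\title{Soliton scattering in the $A^{(1)}_M$ automata\\ with arbitrary capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scattering in the $A^{(1)}_M$ automaton is determined for arbitrary
sequences of box and carrier capacities and any number of solitons.
The scattering data of two adjacent states multiply if and only if their
energies add, and this is decided by one inequality for each pair of solitons.
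It follows that the solitons seen at any two times, however close together,
are related by affine combinatorial $R$ matrices of $U'_q(A^{(1)}_{M-1})$.
The times at which the solitons can be seen are found exactly.
Every state follows explicit free trajectories up to an optimal error that
does not depend on the capacities.
\end{abstract}

\section{Introduction}

The box-ball system of Takahashi and Satsuma \cite{TS} is a cellular automaton
whose finite states break up into solitons. Hatayama, Hikami, Inoue, Kuniba,
Takagi and Tokihiro \cite{HHIKTT} used crystals to formulate a version with $M$
kinds of balls, a box of capacity $\theta_n$ at site $n$ and a carrier of
capacity $\kappa_t$ at time $t$. This is the $A^{(1)}_M$ automaton.
Their scattering theorem \cite[Theorem 3.10]{HHIKTT} concerns two distant
solitons of amplitudes $l>k$ and constant capacities $\theta,\kappa$.
The larger soliton overtakes the smaller if $\min(l,\kappa)>\max(k,\theta)$,
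it is overtaken if $\min(l,\theta)>\max(k,\kappa)$, and otherwise they do not
collide. In a collision the labels are exchanged by the combinatorial $R$ matrix
of $U'_q(A^{(1)}_{M-1})$. They expected a factorized $N$ soliton rule for mildly
varying capacities. They also observed that strongly varying capacities cause
repeated collisions, and left that case and the phase shifts open.

Much is known beyond this theorem. For $\theta_n\equiv1$, phase shifts and
factorization are treated in \cite{FOY,TNS}, and other algebras in
\cite{HKOTY,LS}. The paper \cite{HKOTY} also finds the extra phase shift of two
solitons that cross an inhomogeneous region. For arbitrary capacities, Kuniba,
Okado, Sakamoto, Takagi and Yamada \cite{KOSTY,S1} linearized the dynamics by
rigged configurations and organized these into scattering data. The initial
value problem was then solved by tau functions in \cite{KSY}. We build on this
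inverse scattering method. What remains is to decide when, in a general
background, a state consists of individual solitons, and whether the solitons
one then sees are those recorded in its scattering data.

This paper answers both questions with no hypothesis on $\theta_n$, $\kappa_t$
or the number of solitons. Section \ref{sec:auto} recalls the automaton.
Section \ref{sec:data} proves the basic result, Theorem \ref{th:product}: the
scattering datum of $p\ot q$ is the product of those of $p$ and $q$ exactly when
the energies add, and exactly when an explicit inequality holds for each pair of
solitons. To our knowledge this is new even for $\theta_n\equiv 1$. Its closest
precursors are the concatenation rule for two highest paths
\cite[Lemma C.1]{KTT}, \cite[Appendix A]{S2}, and the separation condition for
solitons already sorted by length in boxes of capacity one \cite{LLPS,DGGRS}.

In Section \ref{sec:scat} we obtain the scattering rule with phase shifts
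(Theorem \ref{th:main}). The assumption that the solitons are far apart is
replaced by the necessary one that their amplitudes are those given by the
conserved quantities. Theorem \ref{th:display} tells exactly when a state is of
this form. Theorem \ref{th:resolution} gives a necessary and sufficient
condition on the capacities for a state to resolve into receding solitons.
We then extend the three cases of \cite{HHIKTT} to varying capacities. For
random capacities a fourth case with infinitely many collisions appears, and for
suitable capacities the solitons pass through any prescribed sequence of orders.
Section \ref{sec:summary} summarizes the results. The arguments that use rigged
configurations are collected in Appendix \ref{app}.

\section{Crystals and the automaton}\label{sec:auto}

\subsection{Crystals and the isomorphism}

We follow the crystal conventions of \cite{HHIKTT}. Thus $B_l$ is the set of
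$x=(x_1,\ldots,x_{M+1})\in\Z_{\ge0}^{M+1}$ with sum $l$, also written as a row
with $x_i$ letters $i$. Indices are read modulo $M+1$. The letter $1$ is a
vacancy, the other letters are balls, and $u_l=(l,0,\ldots,0)$ is the empty box.
The combinatorial $R$ matrix $B_l\ot B_k\ni x\ot y\mapsto\tilde y\ot\tilde x$
and the energy function $H$ are given by \cite{NY,HHIKTT,KOSTY}
\begin{equation}\label{eq:R}
\begin{gathered}
\tilde x_i=x_i+Q_i-Q_{i-1},\qquad \tilde y_i=y_i-Q_i+Q_{i-1},\\
Q_i=Q_i(x\ot y)=\min_{1\le m\le M+1}
\Bigl(\sum_{j=1}^{m-1}x_{i+j}+\sum_{j=m+1}^{M+1}y_{i+j}\Bigr),\\
H(x\ot y)=\min(l,k)-Q_0(x\ot y).
\end{gathered}
\end{equation}
Here $H$ is the winding number, so $0\le H\le\min(l,k)$. The energy function of
\cite{HHIKTT} is $-Q_0$. The affine $R$ matrix
$x[d]\ot y[e]\mapsto\tilde y[e-H]\ot\tilde x[d+H]$, $d,e\in\Z$, is an involution,
satisfies the Yang-Baxter equation and commutes with $\et_i,\ft_i$
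$(1\le i\le M)$, which do not change $d,e$. For $l=k$ the map $R$ is the
identity. By \eqref{eq:R}, a carrier $x$ passing an empty box $u_k$ has $Q_0=0$
and drops as many balls as fit, largest letters first.

Let $B'_l\subset B_l$ consist of the {\em full boxes}, those with $x_1=0$.
It is the $U'_q(A^{(1)}_{M-1})$-crystal on the letters $2,\ldots,M+1$, and $R,H$
restrict to its own $R$ matrix and energy function. For $M=1$ it is a single
point, and $H=\min(l,k)$ on $B'_l\ot B'_k$.

A {\em path} is an element $p=p_1\ot\cdots\ot p_L$ of some
$B_{\lambda_1}\ot\cdots\ot B_{\lambda_L}$. We put
$\Lambda_l(p)=\sum_i\min(l,\lambda_i)$, and write $p\simeq q$ if $p$ and $q$ are
related by $R$ matrices. Define the {\em reflection} by $x^*_i=x_{2-i}$ and
$p^*=p_L^*\ot\cdots\ot p_1^*$. From \eqref{eq:R} one has
$Q_i(y^*\ot x^*)=Q_{1-i}(x\ot y)$. Hence $p\simeq q$ implies $p^*\simeq q^*$.
For full boxes $b,c$ we have $Q_1=Q_0$, and therefore
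$H(c^*\ot b^*)=H(b\ot c)$.

\subsection{Energies}

Send the carrier $u_\kappa$ through a path $p$ from the left, and let
$E_\kappa(p)$ be the sum of $Q_0$ over all the vertices \cite{FOY,HHIKTT}.
By the properties of the affine $R$ matrix, $E_\kappa$ is invariant under
$\simeq$ and under $\et_i,\ft_i$ $(2\le i\le M)$. It is also unchanged when empty
boxes are attached at either end. For large $\kappa$ it is the number of balls,
and $E_\kappa(c)=\min(\kappa,k)$ for $c\in B'_k$.

\begin{lemma}\label{lem:E}
$E_\kappa(p\ot q)\le E_\kappa(p)+E_\kappa(q)$ and $E_\kappa(p^*)=E_\kappa(p)$.
\end{lemma}

\begin{proof}
Describe the current carrier $x$ by $(X_i)_{i\in\Z}$, where $X_0$ is the sum of
$Q_0$ collected so far and $X_i-X_{i-1}=x_i$. Initially
$X_i=\kappa\lceil i/(M+1)\rceil$. By \eqref{eq:R}, a box $y$ changes $X_i$ into
\[
X_i+Q_i=\min_{i\le m\le i+M}\Bigl(X_m+\sum_{j=m+2}^{i+M+1}y_j\Bigr).
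\]
This map is monotone and commutes with adding constants. After $p$ we have
$X_i\le E_\kappa(p)+\kappa\lceil i/(M+1)\rceil$, which gives the inequality.
Next, $X_0=\min_m(X_m-\kappa\lfloor m/(M+1)\rfloor)$ at every stage. Iteration
therefore gives
\[
E_\kappa(p)=\min\Bigl(\kappa\Bigl\lceil\frac{m_0}{M+1}\Bigr\rceil
-\kappa\Bigl\lfloor\frac{m_L}{M+1}\Bigr\rfloor
+\sum_{r=1}^L\sum_{j=m_{r-1}+2}^{m_r+M+1}(p_r)_j\Bigr),
\]
the minimum being over integer sequences with $0\le m_{r-1}-m_r\le M$.
The substitution $m_r\mapsto-m_{L-r}$ turns this into the formula for $p^*$.
\end{proof}

We call a pair of paths $(p,q)$ {\em additive} if
$E_\kappa(p\ot q)=E_\kappa(p)+E_\kappa(q)$ for all $\kappa$.

\subsection{Automaton}

Fix arbitrary sequences $\theta_n\in\Z_{\ge1}$ and
$\kappa_t\in\Z_{\ge1}\cup\{\infty\}$ $(n,t\in\Z)$. A {\em state} is an element
$p=\cdots\ot p_n\ot p_{n+1}\ot\cdots$ with $p_n\in B_{\theta_n}$ and finitely many
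balls. A path is regarded as a state with balls only in the boxes $1,\ldots,L$.
The relation $u_\kappa\ot p\simeq T_\kappa(p)\ot u_\kappa$ defines invertible maps
$T_\kappa$, and $T_\infty(p)$ is the stable value for large $\kappa$. The automaton
is $p^{t+1}=T_{\kappa_t}(p^t)$. The {\em bond} $n$ lies between the boxes $n$ and
$n+1$. We write $p_{\le n}$ and $p_{>n}$ for the states obtained by emptying all
the boxes on the other side of it.

Each amplitude $l$ has its own scale of space and time, defined by
$\Theta_l(0)=K_l(0)=0$ and
\[
\Theta_l(n)-\Theta_l(n-1)=\min(l,\theta_n),\qquad
K_l(t+1)-K_l(t)=\min(l,\kappa_t).
\]
The {\em free trajectory} of amplitude $l$ is
\begin{equation}\label{eq:traj}
n_l(t)=\min\{n\mid\Theta_l(n)\ge K_l(t)\}.
\end{equation}

\section{Scattering data and their products}\label{sec:data}

\subsection{Scattering data}

A {\em symbol} $b[d]$ consists of a label $b\in B'_l$ and a phase $d\in\Z$.
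We call $l$ its amplitude. Two symbols of amplitudes $l,k$ are exchanged by
\begin{equation}\label{eq:S}
S:\ b[d]\ot c[e]\mapsto\tilde c[e-\delta]\ot\tilde b[d+\delta],\qquad
\delta=\min(l,k)+H(b\ot c).
\end{equation}
This is the affine $R$ matrix of $U'_q(A^{(1)}_{M-1})$ with a symmetric constant
added to $H$. So it generates an action of the symmetric group on the
{\em tensors} $D=b_1[d_1]\ot\cdots\ot b_N[d_N]$. An orbit $\D=[D]$ is called a
{\em scattering datum}. Data are multiplied by $[D][D']=[D\ot D']$. For a function
$f$ of the amplitude, $D\sh f$ is obtained by adding $f(l)$ to the phase of each
factor of amplitude $l$. This commutes with $S$. We write $\Lambda(p)$,
$\Theta(n)$, $K(t)$ for the functions $l\mapsto\Lambda_l(p)$ and so on.

Moving a factor of $D$ to the left end by $S$ gives its {\em front symbol}, and
moving it to the right end gives its {\em rear symbol}. These stay attached to
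the factor when $D$ is permuted, so we may speak of the front and rear symbols of
$\D$. Since $\delta>0$, the phase of a factor lies between those of its front and
rear symbols. We call $D$ {\em regular} if, among the factors of any one
amplitude, the front phases weakly increase from left to right.

The {\em right margin} and {\em left margin} of a symbol $b[d]$ of amplitude $l$
at the bond $n$ are $\Theta_l(n)-d-l$ and $d-\Theta_l(n)$. For a path $p$ they are
taken at its right and left ends, so they are $\Lambda_l(p)-d-l$ and $d$.

The next proposition restates the inverse scattering method of
\cite{KOSTY,S1,KSY}. Appendix \ref{app} derives it in our normalization.

\begin{proposition}\label{pr:s}
There is a map $s$ from paths to scattering data with the following properties.
\begin{itemize}
\item[(i)] $s$ is invariant under $\simeq$, and $s(p\ot u_k)=s(p)$,
$s(u_k\ot p)=s(p)\sh{\Lambda(u_k)}$. Hence $s$ extends to states by
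$s(p)=s(p_{m+1}\ot\cdots\ot p_n)\sh{\Theta(m)}$, where the boxes
$m+1,\ldots,n$ contain all the balls.
\item[(ii)] $E_\kappa(p)=\sum_j\min(\kappa,l_j)$, where $l_1,\ldots,l_N$ are the
amplitudes in $s(p)$.
\item[(iii)] For any $(\theta_n)$, $s$ is a bijection from states to data.
\item[(iv)] $p_{>n}$ is empty if and only if all rear symbols of $s(p)$ have
nonnegative right margin at $n$.
\item[(v)] A datum contains exactly one regular tensor for each ordering of its
amplitudes.
\end{itemize}
\end{proposition}

The multiset $\{l_j\}$ is the {\em content} of $p$. By (ii) it is determined by the
energies. From (i) we get $s(T_\kappa(p))=s(p)\sh{\min(\kappa,\cdot)}$, so that
\begin{equation}\label{eq:flow}
s(p^t)=s(p^0)\sh{K(t)}.
\end{equation}
If two paths have the same datum, they become equivalent under $\simeq$ after
empty boxes are attached on the right. Indeed, attach to each the capacities of
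the other and use (i) and (iii).

Let $p$ be a path and $c\in B'_k$. By \eqref{eq:S}, the rear symbols of
$s(p)[c[\Lambda_k(p)]]$ have the following right margins at the end of $p\ot c$.
The symbol $c$ has margin $0$, and a rear symbol of $s(p)$ with label $b$ and margin
$g$ gives one with
\begin{equation}\label{eq:transport}
\text{label }\tilde b\quad\text{and margin}\quad g-H(b\ot c).
\end{equation}
The following lemma is also proved in Appendix \ref{app}.

\begin{lemma}\label{lem:one}
For a path $p$ and $c\in B'_k$ the following are equivalent.
\begin{itemize}
\item[(a)] $(p,c)$ is additive.
\item[(b)] $s(p\ot c)=s(p)[c[\Lambda_k(p)]]$.
\item[(c)] $g\ge H(b\ot c)$ for every rear symbol of $s(p)$, with label $b$ and
right margin $g$.
\end{itemize}
\end{lemma}

\subsection{Trains and reflection}

A {\em train} is a path $q$ whose boxes are all empty or full. Let $c_j\in B'_{k_j}$
$(1\le j\le N)$ be its full boxes and $q^{(j)}$ the part of $q$ before $c_j$. The
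{\em reading} of $q$ is the tensor $\bigotimes_j c_j[\Lambda_{k_j}(q^{(j)})]$.
For any path $p$, Lemma \ref{lem:E} gives
\begin{equation}\label{eq:tele}
E_\kappa(p\ot q)\le E_\kappa(p)+\sum_j\min(\kappa,k_j),
\end{equation}
with equality for all $\kappa$ if and only if every pair $(p\ot q^{(j)},c_j)$ is
additive. We call $q$ {\em faithful} if its content is $\{k_j\}$. Taking $p$ empty
and using Lemma \ref{lem:one}, we see that the datum of a faithful train is the
orbit of its reading.

The next lemma is the normal ordering of \cite{KOSTY,S1}.

\begin{lemma}\label{lem:train}
If all front phases of $\D$ are nonnegative, then $\D$ is the datum of a faithful
train.
\end{lemma}

\begin{proof}
We construct, by induction on $N$, a train whose empty boxes have capacity one and
which ends with a full box. For a tensor put $a_j=d_j-\sum_{i<j}\min(l_i,l_j)$ and
$a_0=0$. In the reading of such a train, $a_j$ counts the empty boxes before the
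$j$th full box. Choose $D'\ot c[e]\in\D$ with $a_N$ maximal. By induction we may
take $D'$ to be the reading of a faithful train $q'$.

Let a rear symbol of $[D']$ have label $b$, and let $a$ be the value of $a_{N-1}$
when it stands last in $[D']$. Exchanging it with $c[e]$ gives the value
$a+H(b\ot c)$ in the last place. Hence $a_N-a\ge H(b\ot c)$. In particular
$a_N\ge a_{N-1}$; for $N=1$ this is the hypothesis. In
$p=q'\ot u_1^{\ot(a_N-a_{N-1})}$ the right margin of this symbol is $a_N-a$.
By Lemma \ref{lem:one}, $p\ot c$ is the required train.
\end{proof}

\begin{lemma}\label{lem:mirror}
For a path $p$, the datum $s(p^*)$ is obtained from $s(p)$ by reversing the order
of the factors and replacing $b[d]$, $b\in B'_l$, by $b^*[\Lambda_l(p)-d-l]$.
For a state $p$, the part $p_{\le n}$ is empty if and only if all front symbols of
$s(p)$ have nonnegative left margin at $n$.
\end{lemma}

\begin{proof}
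The stated operation is compatible with \eqref{eq:S}, so it is defined on data.
By Proposition \ref{pr:s} (i), the first assertion is unaffected by $\simeq$ and by
attaching empty boxes at either end. By Lemma \ref{lem:train} we may thus assume
that $p$ is a faithful train. Then $p^*$ is faithful by Lemma \ref{lem:E}, and the
two readings are related as claimed. The second assertion is the reflection of
Proposition \ref{pr:s} (iv).
\end{proof}

\subsection{The product theorem}

\begin{theorem}\label{th:product}
For any paths $p$ and $q$ the following are equivalent.
\begin{itemize}
\item[(a)] $(p,q)$ is additive.
\item[(b)] $s(p\ot q)=s(p)\cdot s(q)\sh{\Lambda(p)}$.
\item[(c)] $g+h\ge H(b\ot c)$ for every rear symbol of $s(p)$, with label $b$ and
right margin $g$, and every front symbol of $s(q)$, with label $c$ and left
margin $h$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{pr:s} (ii) gives (b)$\Rightarrow$(a). By the remark after
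\eqref{eq:flow}, none of the three conditions changes if $q$ is replaced by another
path with the same datum. By Lemmas \ref{lem:mirror} and \ref{lem:train} we may
therefore assume that $q$ is a faithful train. By \eqref{eq:tele}, (a) then says
that every $(p\ot q^{(j)},c_j)$ is additive. Applying Lemma \ref{lem:one} for
$j=1,\ldots,N$ gives (a)$\Rightarrow$(b).

It remains to compare (a) and (c). Suppose the first $j-1$ of these pairs are
additive. Then $s(p\ot q^{(j)})=s(p)\cdot s(q^{(j)})\sh{\Lambda(p)}$, and the $j$th
pair is additive if and only if each rear symbol of this datum satisfies
Lemma \ref{lem:one} (c). Those that come from $s(q^{(j)})$ do, because $q$ is
faithful. Each of the others comes from a rear symbol of $s(p)$, with label $b$ and
margin $g$. By \eqref{eq:transport}, its present label and margin depend only on
$b$, $g$ and $q$. Consequently there is a condition $P(b,g;q)$, not otherwise
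involving $p$, such that $(p,q)$ is additive if and only if $P(b,g;q)$ holds for
every rear symbol of $s(p)$.

To identify $P$, note that $g\ge0$ and apply this to the path $b\ot u_1^{\ot g}$. Its
only rear symbol has label $b$ and margin $g$. So $P(b,g;q)$ holds if and only if
$(b\ot u_1^{\ot g},q)$ is additive. By Lemma \ref{lem:E} this means that
$(q^*\ot u_1^{\ot g},b^*)$ is additive. By Lemma \ref{lem:mirror}, the rear symbols
of $s(q^*\ot u_1^{\ot g})$ have labels $c^*$ and margins $h+g$, where $(c,h)$ runs
over the front symbols of $s(q)$. Lemma \ref{lem:one} now shows that $P(b,g;q)$ is
the condition $g+h\ge H(c^*\ot b^*)=H(b\ot c)$ for all of them.
\end{proof}

We say that a state $p$ with $s(p)=\D'\D''$ {\em splits} at the bond $n$ into $\D'$
and $\D''$ if $s(p_{\le n})=\D'$ and $s(p_{>n})=\D''$.

\begin{corollary}\label{co:split}
Let $s(p)=\D'\D''$. Then $p$ splits at $n$ into $\D'$ and $\D''$ if and only if
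\begin{equation}\label{eq:cut}
g\ge0,\qquad h\ge0,\qquad g+h\ge H(b\ot c)
\end{equation}
for all rear symbols of $\D'$ (label $b$, right margin $g$ at $n$) and all front
symbols of $\D''$ (label $c$, left margin $h$ at $n$).
\end{corollary}

\begin{proof}
Let $p',p''$ be the states with data $\D',\D''$. By Proposition \ref{pr:s} (iv) and
Lemma \ref{lem:mirror}, the first two inequalities say that $p'$ lies to the left
of the bond and $p''$ to the right. Given this, the third says by
Theorem \ref{th:product} that the state formed by $p'$ and $p''$ has the datum
$\D'\D''$, that is, equals $p$.
\end{proof}

\begin{example}
Let $p=2\ot2$ and $q=3\ot2\ot3\ot3$. Then $s(p)$ is represented by $22[0]$ and $s(q)$
by $2[1]\ot333[1]$, whose front symbols are $2[1]$ and $233[0]$. Condition (c) holds
since $H(22\ot2)=1$ and $H(22\ot233)=0$. Indeed $p\ot q$ has content $\{3,2,1\}$,
although $p$ and $q$ touch and $q$ is in the middle of a collision. On the other
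hand $p\ot3\ot2$ has content $\{3,1\}$, not $\{2,2\}$. So additivity does not pass to
initial parts of a general $q$. This is why the proof first replaces $q$ by a train.
\end{example}

\section{Scattering of $N$ solitons}\label{sec:scat}

\subsection{Solitons}

Given a symbol $b[d]$ of amplitude $l$, write the letters of $b$ in weakly
decreasing order on the {\em sites} $d+1,\ldots,d+l$. Put those on the sites
$\Theta_l(n-1)+1,\ldots,\Theta_l(n)$ into the box $n$. The resulting state is the
{\em soliton} $b[d]$. These are the 1 soliton states of \cite[Section 3.1]{HHIKTT}.
A {\em superposition} of solitons has in each box the union of their balls.

Adjacent factors $b[d]\ot c[e]$ of a tensor are called {\em linked} if they have the
same amplitude $l$ and $e-d-l\ge H(b\ot c)$. For equal amplitudes, $S$ gives
$b[e-\delta]\ot c[d+\delta]$, and $b[d]$ and $b[e-\delta]$ undergo the same shift on
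their way to the front. Hence adjacent factors of equal amplitude are linked if and
only if their front phases are in weakly increasing order.

\begin{lemma}\label{lem:pure}
If all adjacent factors of $D$ are linked, the state with datum $[D]$ is the
superposition of the solitons of $D$.
\end{lemma}

\begin{proof}
Let $l$ be the common amplitude, and first let $\theta_n\equiv1$. A box $b\in B'_l$
passing $u_1^{\ot l}$ drops its letters in decreasing order. Since $s(b)=[b[0]]$ by
Lemma \ref{lem:one}, the soliton $b[d]$ has datum $[b[d]]$. The rear symbols of the
first $j$ factors of $D$ are of the form $b_j[d]$ with $d\le d_j$. So
\eqref{eq:cut} holds at the bond $d_j+l$ for these factors and $b_{j+1}[d_{j+1}]$.
The claim follows by induction on $j$. Call the resulting state $w$. Since
$s(T_\theta(w))=[D]\sh{\min(\theta,\cdot)}$, the map $T_\theta$ translates $w$ by
$\min(l,\theta)$.

For general $(\theta_n)$, renumber the boxes so that all the sites used lie in
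$1,\ldots,\Theta_l(L)$, and regard $w$ as a path on these sites. Send
$u_{\theta_L},\ldots,u_{\theta_1}$ through $w$ in this order. Each carrier leaves
with the balls that its translation moves beyond the right end. Therefore
\[
u_{\theta_1}\ot\cdots\ot u_{\theta_L}\ot w\ \simeq\
u_1^{\ot\Theta_l(L)}\ot p_1\ot\cdots\ot p_L,
\]
where $p_n$ holds the balls on the sites $\Theta_l(n-1)+1,\ldots,\Theta_l(n)$ of $w$.
Thus $p$ is the superposition, and Proposition \ref{pr:s} (i) gives $s(p)=[D]$.
\end{proof}

We say that a state $p$ {\em displays} $D=b_1[d_1]\ot\cdots\ot b_N[d_N]$ if
\begin{itemize}
\item[(D1)] $p$ is the superposition of the solitons $b_j[d_j]$;
\item[(D2)] for each $j<N$, the $j$th soliton lies in boxes strictly to the left of
those of the next one, or else the two are linked;
\item[(D3)] the content of $p$ is the multiset of the amplitudes in $D$.
\end{itemize}
The solitons may touch, and linked ones may share a box. Condition (D3) is clearly
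necessary for $D$ to belong to $s(p)$. The asymptotic $N$ soliton states of
\cite{HHIKTT} satisfy (D1)--(D3), since every carrier is emptied between
consecutive solitons.

\subsection{The scattering rule}

\begin{theorem}\label{th:display}
A state $p$ displays $D$ if and only if $D\in s(p)$ and, for each $j$ such that the
factors $j$ and $j+1$ are not linked, \eqref{eq:cut} holds at some bond for the
first $j$ factors and the remaining ones. A displayed tensor is regular.
\end{theorem}

\begin{proof}
Divide $D$ into maximal blocks of linked factors. Suppose $p$ displays $D$, and cut
$p$ at bonds between the blocks. By Lemma \ref{lem:pure}, each piece has the datum
of its block. By (D3) the energies of the pieces add up to those of $p$. By
Lemma \ref{lem:E} the same is then true for any group of consecutive pieces.
Theorem \ref{th:product} shows that the datum of such a group is the product of the
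data of its pieces. Hence $D\in s(p)$, and $p$ splits at each of the bonds, which
gives \eqref{eq:cut}.

Two factors of equal amplitude in the same block have their front phases in order.
If they are in different blocks, bring them to the two sides of a cut between them.
There $e-d-l=g+h\ge H(b\ot c)$, so they are linked. Thus $D$ is regular.

Conversely, assume the condition. By Corollary \ref{co:split}, $p$ splits at each of
the given bonds. These increase with $j$, because the number of balls on their left
does. Apply the corollary to $p$ at the last bond, then to its left part at the
preceding bond, and so on. This is allowed, since the front symbols of an initial
part of a tensor are among those of the whole. Each piece therefore has the datum of
its block. Lemma \ref{lem:pure} gives (D1) and (D2), and
Proposition \ref{pr:s} (ii) gives (D3).
\end{proof}

With \eqref{eq:flow}, this determines the collision times exactly. For example, let
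$b[d]\ot c[e]\in s(p^0)$ with amplitudes $l\ne k$. Then $p^t$ displays
$b[d+K_l(t)]\ot c[e+K_k(t)]$ if and only if, for some $n$, the numbers
\[
\Theta_l(n)-K_l(t)-d-l\quad\text{and}\quad e+K_k(t)-\Theta_k(n)
\]
are nonnegative and have sum at least $H(b\ot c)$.

\begin{theorem}\label{th:main}
Let $(\theta_n)$ and $(\kappa_t)$ be arbitrary. Suppose that $p^t$ displays $D$ and
$p^{t'}$ displays $D'$. Let $\sigma$ be the permutation that takes the sequence of
amplitudes of $D$ to that of $D'$ without interchanging equal amplitudes. Then
\[
D'\sh{-K(t')}=\sigma\bigl(D\sh{-K(t)}\bigr),
\]
where $\sigma$ acts by the two-body rule \eqref{eq:S}.
\end{theorem}

\begin{proof}
By Theorem \ref{th:display} and \eqref{eq:flow}, both sides are regular tensors in
$s(p^0)$. They have the same sequence of amplitudes, so they are equal by
Proposition \ref{pr:s} (v).
\end{proof}

Thus the labels change by the combinatorial $R$ matrices of $U'_q(A^{(1)}_{M-1})$,
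and the two-body phase shift is $\min(l,k)+H$, measured by each soliton in its own
scale. The outcome depends on the intervening collisions only through $\sigma$.

\begin{example}
In the double scattering of \cite[Example 3.11]{HHIKTT},
\[
(\theta_1,\ldots,\theta_{16})=(2,1,3,3,2,1,1,3,2,1,4,4,5,5,3,4),
\]
and four carriers of capacity $5$ are followed by five of capacity $2$. The initial
state $14\ot3\ot123\ot111\ot24\ot1\ot\cdots$ displays $2334[1]\ot24[7]$. Here $H=1$,
and $S$ gives $34[4]\ot2234[4]$. We have $(K_4,K_2)=(16,8)$ at $t=4$ and $(26,18)$ at
$t=9$. The states listed there for these times display $34[12]\ot2234[20]$ and
$2334[27]\ot24[25]$, as Theorem \ref{th:main} requires.
\end{example}

\subsection{Resolution of an arbitrary state}

\begin{theorem}\label{th:resolution}
Let the balls of $p^0$ lie in the boxes $1,\ldots,L$. Let $\ell$ be its largest
amplitude and $C=\ell L$. Below, $l$ and $k$ run over the amplitudes of $p^0$, and
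$t\in\Z$ is arbitrary.
\begin{itemize}
\item[(i)] If $|n-n_l(t)|\ge C$ for all $l$, then $p^t$ splits at $n$, and the left
part carries exactly the amplitudes with $n_l(t)<n$. Every ball of $p^t$ is within
$C$ boxes of some $n_l(t)$.
\item[(ii)] If $|n_l(t)-n_k(t)|\ge2C$ for all $l\ne k$, then $p^t$ displays the
regular tensor of $s(p^0)\sh{K(t)}$ whose amplitudes are ordered by increasing
$n_l(t)$.
\item[(iii)] As $t\to+\infty$, the state $p^t$ eventually displays solitons, with
the distances between those of different amplitudes tending to infinity, if and only
if $|n_l(t)-n_k(t)|\to\infty$ for all $l\ne k$. The same holds as $t\to-\infty$.
\end{itemize}
The constant $C$ in (i) is optimal for every $\ell$ and $L$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:s} (iv) and Lemma \ref{lem:mirror}, every factor $b[d]$ of
amplitude $l$ in any tensor of $s(p^0)$ satisfies
\begin{equation}\label{eq:bounds}
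0\le d,\qquad d+l\le\Theta_l(L)\le C.
\end{equation}

(i) Take a tensor of $s(p^t)$ in which the amplitudes with $n_l(t)<n$ come first.
The increments of $\Theta_l$ are at least $1$. So \eqref{eq:traj}, \eqref{eq:flow}
and \eqref{eq:bounds} give
\[
g\ge\Theta_l(n)-K_l(t)-C\ge n-n_l(t)-C\ge0
\]
for the left group, and
\[
h\ge K_k(t)-\Theta_k(n)\ge n_k(t)-n\ge C
\]
for the right group. As $C\ge\ell\ge H$, Corollary \ref{co:split} applies. If a box
is more than $C$ away from every $n_l(t)$, the bonds on its two sides have the same
number of balls on their left, so it is empty.

(ii) In that tensor, adjacent factors of equal amplitude are linked. Between
different amplitudes, \eqref{eq:cut} holds at the bonds $n_l(t)+C$ by the proof of
(i). Now use Theorem \ref{th:display}.

(iii) By \eqref{eq:bounds}, a displayed soliton of amplitude $l$ lies in the boxes
$n_l(t),\ldots,n_l(t)+C$. This and (ii) give the equivalence.

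For optimality, let $\theta_1=\cdots=\theta_L=\ell$ and $\theta_n=1$ for $n>L$. Let
$p^0$ be a soliton that fills the box $L$. Its phase is $\ell(L-1)$, so for large $t$
its last ball is in the box $n_\ell(t)+\ell L$.
\end{proof}

Since $0\le n_l(t+1)-n_l(t)\le l$, the order of the trajectories in (iii) is
eventually constant. When the condition holds in both time directions,
Theorem \ref{th:main} gives the scattering matrix between the incoming and outgoing
solitons.

\subsection{Which collisions occur}

It remains to compare two free trajectories, which we do for $t\to+\infty$. Fix
$l>k$ and put $\hat a=\min(l,\max(k,a))$, so that $k\min(l,a)=\hat a\min(k,a)$. For a
real number $c$ let
\[
F(n)=\sum_{m=1}^n\min(k,\theta_m)(c-\hat\theta_m),\qquad
G(t)=\sum_{r=0}^{t-1}\min(k,\kappa_r)(\hat\kappa_r-c).
\]
Then $F=c\Theta_k-k\Theta_l$ and $G=kK_l-cK_k$. Hence
\[
W(t):=F(n_k(t))+G(t)=k\bigl(K_l(t)-\Theta_l(n_k(t))\bigr)+O(1).
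\]
The increments of $\Theta_l$ lie in $[1,l]$. So along any sequence of times,
$n_l(t)-n_k(t)$ tends to $+\infty$, tends to $-\infty$ or stays bounded exactly when
$W(t)$ does. When the terms of $F$ and $G$ eventually have one sign, this gives the
following at once.

\begin{proposition}\label{pr:mono}
Suppose that for some $c$ we have $\hat\theta_n\le c\le\hat\kappa_t$ for all large
$n$ and $t$. Then $n_l(t)-n_k(t)\to+\infty$ if infinitely many of these inequalities
are strict, and it is bounded otherwise. With the inequalities reversed, the same
holds with $-\infty$.
\end{proposition}

For constant capacities, $\hat\theta<\hat\kappa$ means
$\min(l,\kappa)>\max(k,\theta)$, and we recover the three cases of
\cite[Theorem 3.10]{HHIKTT}. If all $\kappa_t\ge l$, the larger soliton eventually
leaves the smaller one arbitrarily far behind if and only if $\theta_n<l$ for
infinitely many $n>0$. In \cite[Proposition 3.8]{HHIKTT} this inequality is assumed
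for all but finitely many $n$.

\begin{proposition}\label{pr:random}
Let $(\theta_n)$ and $(\kappa_t)$ be independent i.i.d.\ sequences, and put
$v_l={\mathbb E}\min(l,\kappa_0)/{\mathbb E}\min(l,\theta_0)$. Almost surely
$n_l(t)/t\to v_l$, and $n_l(t)-n_k(t)$
\begin{itemize}
\item[(I)] tends to $+\infty$ if $v_l>v_k$;
\item[(II)] tends to $-\infty$ if $v_l<v_k$;
\item[(III)] is bounded if $\hat\theta_0$ and $\hat\kappa_0$ are almost surely equal
to one constant;
\item[(IV)] has upper limit $+\infty$ and lower limit $-\infty$ in all other cases.
\end{itemize}
\end{proposition}

\begin{proof}
The law of large numbers gives the velocities, (I) and (II). Let $v_l=v_k$ and take
$c=k\,{\mathbb E}\min(l,\theta_0)/{\mathbb E}\min(k,\theta_0)$. Then $F$ and $G$ are
independent centred random walks with bounded steps. Both vanish exactly in case
(III). Otherwise, Kolmogorov's maximal inequality shows that
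$F(n_k(t))-F(\lfloor v_kt\rfloor)=o(\sqrt t)$ in probability. So $W(t)/\sqrt t$
converges in law to a nondegenerate centred Gaussian. Each of the events
$\limsup W=+\infty$ and $\liminf W=-\infty$ therefore has probability at least $1/2$.
Changing finitely many capacities changes $W$ by a bounded amount, so both have
probability one by the zero-one law.
\end{proof}

In case (IV), any two solitons of amplitudes $l,k$ pass each other infinitely often.
Finally, every permutation allowed in Theorem \ref{th:main} does occur.

\begin{proposition}\label{pr:orders}
Let $(\theta_n)$ repeat the pattern $1,2,\ldots,\ell$, and let $p^0$ have amplitudes
at most $\ell$. For any sequence of orderings of its distinct amplitudes, there are
carriers $\kappa_t\le\ell$ such that $p^t$ displays its solitons in these orders
successively. Any one ordering is the outgoing order for some periodic $(\kappa_t)$.
\end{proposition}

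\begin{proof}
Put $\gamma_l=\sum_{a=1}^\ell\min(l,a)$, so that
$\Theta_l(n+\ell)=\Theta_l(n)+\gamma_l$. The matrix $(\min(l,a))_{l,a\le\ell}$ has
determinant one. Given integers $w_1,\ldots,w_\ell$, we can therefore solve
$\sum_am_a\min(l,a)=w_l\gamma_l$ in integers $m_a$. Choose an integer
$A>\max_a|m_a|$ and send $A+m_a$ carriers of capacity $a$ for each $a$. This advances
$K_l$ by $(A+w_l)\gamma_l$, hence $n_l$ by $(A+w_l)\ell$. The $w_l$ being arbitrary,
we can place the trajectories far apart in any order, and then do so again. Repeating
one block with distinct $w_l$ gives the periodic case. Apply
Theorem \ref{th:resolution} (ii).
\end{proof}

\section{Summary}\label{sec:summary}

We have determined the soliton scattering in the $A^{(1)}_M$ automaton for all
sequences of capacities and all states with finitely many balls. Additivity of the
energies is the exact condition for scattering data to multiply. Whenever the solitons
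are displayed, their labels and phases are those of the initial datum, freely
propagated and reordered by the affine combinatorial $R$ matrix. The possible orders
at a given time are decided by the inequalities \eqref{eq:cut}, and the long time
behaviour by the free trajectories \eqref{eq:traj}. For the inside of a collision we
give no formula beyond the tau functions of \cite{KSY}. The proof uses that every
state can be rearranged into full and empty boxes. We have not examined whether
Theorem \ref{th:product} extends to other Kirillov-Reshetikhin crystals.

\appendix
\section{Proofs of Proposition \ref{pr:s} and Lemma \ref{lem:one}}\label{app}

A {\em rigged configuration} consists of a sequence $\mu^{(0)}$ of capacities and, for
$1\le a\le M$, a multiset $\mu^{(a)}$ of {\em strings}. A string has a length
$j\ge1$ and an integer rigging $r$ with $0\le r\le P^{(a)}_j$. Here
\[
P^{(a)}_j=q^{(a-1)}_j-2q^{(a)}_j+q^{(a+1)}_j,\qquad
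q^{(a)}_j=\sum_i\min(j,\mu^{(a)}_i),\qquad q^{(M+1)}_j=0,
\]
and $\mu^{(a)}_i$ runs over the lengths. The string is {\em singular} if
$r=P^{(a)}_j$.

One step of the Kerov-Kirillov-Reshetikhin algorithm is as follows. Let $j_0$ be the
length of the last row of $\mu^{(0)}$. For $a=1,2,\ldots$ select a shortest singular
string of $\mu^{(a)}$ among those of length at least $j_{a-1}$, and call its length
$j_a$. Record as a letter the first $a\le M+1$ for which there is none. Shorten the
row and the selected strings by one, make these strings singular, and keep all other
riggings. The letters recorded while a row is removed form the corresponding box of
the path. We use the following facts, where a path is {\em highest} if it is killed by
$\et_1,\ldots,\et_M$.
\begin{itemize}
\item[(K1)] This is a bijection from rigged configurations to highest paths with
capacities $\mu^{(0)}$ (\cite{KKR,KR}; see \cite[Section 2]{S1}). The path has
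$|\mu^{(a)}|$ letters greater than $a$.
\item[(K2)] Reordering $\mu^{(0)}$ changes the path by $R$ \cite[Lemma 8.5]{KSS}.
\item[(K3)] $E_j(p)=q^{(1)}_j$ \cite[Section 3]{KSY}.
\item[(K4)] Passing from $p$ to $u_k\ot p$ adds $\min(k,j)$ to the rigging of each
string of length $j$ in $\mu^{(1)}$ and changes no other string
\cite[Proposition 2.6]{KOSTY}. Passing to $p\ot u_k$ changes no string, as the
algorithm shows directly.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{pr:s}]
First let $p$ be highest. List the strings of $\mu^{(1)}$ in any order as
$(l_1,r_1),\ldots,(l_N,r_N)$. With $(l_1,\ldots,l_N)$ as capacities,
$\mu^{(2)},\ldots,\mu^{(M)}$ form a rigged configuration of rank $M-1$. It gives a
highest path $b_1\ot\cdots\ot b_N$ with $b_j\in B'_{l_j}$. Let $E'_l$ denote the energy
of rank $M-1$, whose carrier starts as $2\cdots2$; for $M=1$ it is zero. Following
\cite{KOSTY}, assign phases by
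\begin{equation}\label{eq:phase}
d_j=r_j-l_j+2\sum_{i\le j}\min(l_i,l_j)-E'_{l_j}(b_1\ot\cdots\ot b_j).
\end{equation}
Interchange the strings $j$ and $j+1$. By (K2) the labels change by $R$. A carrier of
capacity $l_j$ leaves the box $b_j$ as $b_j$, since $R$ is the identity for equal
capacities. So the phase of the string that moves to the right grows by
$2\min(l_j,l_{j+1})-Q_0(b_j\ot b_{j+1})=\delta$. Applying this to the inverse
interchange, the other phase drops by $\delta$. Thus the interchange acts by $S$, and
the orderings of the strings give one orbit, which we call $s(p)$. This computation
holds for arbitrary integers $r_j$.

Put the $j$th string first, or last, in \eqref{eq:phase}, and use (K3) in rank $M-1$.
We find that
\begin{equation}\label{eq:dict}
\text{its front phase is } r_j+l_j,\quad
\text{its rear symbol has right margin } P^{(1)}_{l_j}-r_j.
\end{equation}
Hence $s$ is a bijection from highest paths with given capacities to the data with
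highest labels, front phases at least the amplitudes, and nonnegative right margins of
the rear symbols. Regular tensors correspond to the orderings in which the riggings of
equal strings weakly increase.

In the rest of the appendix, {\em component} refers to $\et_i,\ft_i$ with
$2\le i\le M$. These operators act on data through the labels. They commute with $S$
and change no front or rear phase. For an arbitrary path $p$, take $m$ at least the
number of its balls. Then $\et_1$ kills the whole component of $u_1^{\ot m}\ot p$, so
this component contains a highest path $p^\circ$. By (K1), $p^\circ$ and its label path
contain the same number of each letter $\ge2$. Their components are therefore
isomorphic in a unique way. Extend $s$ along this isomorphism, and set
$s(p)=s(u_1^{\ot m}\ot p)\sh{-m}$. By (K4) this does not depend on $m$, and it agrees
with the previous definition on highest paths. By construction $s$ commutes with
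$\et_i,\ft_i$ $(2\le i\le M)$ and is injective for given capacities.

Now (i) follows from (K2) and (K4), (ii) from (K3), and the ``only if'' part of (iv)
from \eqref{eq:dict}. Conversely, let the rear symbols of a datum $\D$ have nonnegative
right margins at $n$. Choose $m$ so negative that the left margins of its front symbols
at $m$ are at least the amplitudes. Raise the labels to a highest path. By
\eqref{eq:dict}, the result is the datum of a highest path on the boxes
$m+1,\ldots,n$. Lowering again gives a state with datum $\D$ and no ball beyond $n$.
Since every datum satisfies the assumption for large $n$, this proves (iii), and then
(iv) by injectivity. Finally, (v) follows from the description of regular tensors above.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Put $\D=s(p)[c[\Lambda_k(p)]]$. By \eqref{eq:transport}, (c) says that the rear symbols
of $\D$ have nonnegative right margins at the end of $p\ot c$. So (b) implies (a) and
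(c) by Proposition \ref{pr:s} (ii), (iv).

None of the conditions changes when $p$ is replaced by $u_1^{\ot m}\ot p$. Moreover, the
operators $\et_i,\ft_i$ $(2\le i\le M)$ act on $p\ot c$ and on $\D$ in the same way, by
the tensor product rule, so each condition is constant on components. We may thus assume
that $p\ot c$ and the labels of $\D$ are highest, and that the front phases of $\D$ are at
least the amplitudes.

We use the following observation, on which the normal ordering in \cite{S1} also rests.
Suppose that the last row of $\mu^{(0)}$ has length $k$ and that $\mu^{(1)}$ has a
singular string of length $k$. List this string last. While the row is removed, the
string can be selected at every step, since it stays singular and as long as the row.
The selections in $\mu^{(2)},\mu^{(3)},\ldots$ are then exactly the steps of the rank
$M-1$ algorithm that produce $b_N$. The other strings of $\mu^{(1)}$ keep their
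riggings. So the path is $p'\ot b_N$, and by \eqref{eq:phase} the first $N-1$ factors
represent $s(p')$. By \eqref{eq:dict} the last factor has margin zero, so it is
$b_N[\Lambda_k(p')]$.

Assume (a). By (K3), the diagram $\mu^{(1)}$ of $p\ot c$ is that of $p$ with a row of
length $k$ added. So the two diagrams agree beyond the $k$th column. Since $c$ has no
letter $1$, the first step of the algorithm for $p\ot c$ shortens a singular string of
$\mu^{(1)}$ of length at least $k$. The cell removed lies in the first $k$ columns, so
this length is $k$. The observation gives (b).

Assume (c). By \eqref{eq:dict}, $\D$ comes from a rigged configuration with the
capacities of $p\ot c$, in which the string of the last factor is singular of length $k$.
By the observation its path is $p'\ot c$ with $s(p')=s(p)$. Hence $p'=p$, which is (b).
\end{proof}

\end{document}
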